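\documentclass{amsart}
\usepackage{amssymb,url}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linktocpage=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{refB}{Theorem~\ref{T2}}
\newtheorem*{refC}{Theorem~\ref{T3}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\proofclaim{\noindent{\it Proof of claim.}\ }
\def\cl{{\rm cl}}
\def\one{{\mathbf 1}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\leqg{\leq_{\rm g}}

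\begin{document}

\title[Countable powers with universal subgroups]{Polish groups whose countable powers have universal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $K_\sigma$ subgroup of a Polish group is {\em universal} if all other $K_\sigma$ subgroups are continuous homomorphic pre-images of it, and likewise for compactly generated subgroups.  Beros proved that $G^\omega$ has universal subgroups of both kinds when $G$ is locally compact.  For each kind, we give a necessary and sufficient condition valid for every Polish group $G$.  Both conditions hold if the compact endomorphisms of $G$ separate points.  The converse is true when $G$ has a dense compactly generated subgroup and no small compact subgroups, and neither hypothesis can be dropped.  Among locally Roelcke precompact groups, the conditions characterize local compactness.  Finally, a universal $K_\sigma$ subgroup of $G^\omega$ always yields a universal compactly generated subgroup, while the reverse implication fails even for Abelian $G$.
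\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Background}

Many of the benchmark equivalence relations of descriptive set theory are coset relations: one takes a subgroup $A$ of a Polish group and declares $x$ and $y$ equivalent when $y^{-1}x \in A$.  Such relations are usually compared by Borel reductions.  In \cite{Beros}, Beros introduced a finer comparison, in which the reducing map must respect the group structure.  Throughout this paper, {\em homomorphisms and endomorphisms are continuous} unless they are called abstract.

\begin{definition}
Let $A$ and $L$ be subgroups of Polish groups $G$ and $H$.  We write $A \leqg L$ if $A = \varphi^{-1}(L)$ for some homomorphism $\varphi : G \to H$.  Given a class $\mathcal C$ of subgroups, $L$ is {\em universal for the $\mathcal C$ subgroups of $G$} if $A \leqg L$ for all subgroups $A$ of $G$ in $\mathcal C$.  If also $H = G$ and $L \in \mathcal C$, then $L$ is a {\em universal $\mathcal C$ subgroup of $G$}.
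\end{definition}

Rosendal \cite{Rosendal} found a $K_\sigma$ equivalence relation to which all others are Borel reducible.  The main theorem of \cite{Beros} is a counterpart of this for $\leqg$.

\begin{theorem*}[Beros {\cite[Theorem 1.6]{Beros}}]
A countable product of locally compact Polish groups, in which every factor is repeated infinitely often, has a universal compactly generated subgroup and a universal $K_\sigma$ subgroup.
\end{theorem*}

Such a product is isomorphic to its own countable power, so this is a theorem about groups of the form $G^\omega$.  Its conclusion passes from one group to another whenever there are injective homomorphisms between them in both directions \cite[Proposition 1.9]{Beros}.  In this way it applies, for instance, to $\mathbf c_0^\omega$.  For an arbitrary Polish group $G$, Beros obtained an $F_\sigma$ subgroup of $G^\omega$ which is universal for the $K_\sigma$ subgroups.  He also showed that $G^\omega$ has no universal $K_\sigma$ subgroup when $G$ is the permutation group $S_\infty$ \cite{Beros} or the group $H_+([0,1])$ of increasing homeomorphisms of the interval \cite{Beros2}.  Each of those two proofs uses the particular structure of the group at hand.

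These results leave open which countable powers have universal subgroups, and whether the answer is the same for the two classes.  We settle both questions.

\subsection{Summary of results}\label{summary}

Every compact subset of $\ZZ^\omega$ can be mapped into the fixed compact set $\prod_n \{-n, \ldots , n\}$ by an injective endomorphism: move the coordinates far enough to the right and fill the gaps with zeros.  The following definition isolates this phenomenon.  A family of homomorphisms {\em separates points} if their kernels have trivial intersection.

\begin{definition}\label{D1}
Let $G$ and $H$ be Polish groups.  We say that $G$ is {\em compressible into $H$} if there is a $K_\sigma$ set $S \subseteq H$ such that, for every compact $A \subseteq G$, the homomorphisms $\varphi : G \to H$ with $\varphi(A) \subseteq S$ separate points.  If this holds for every $K_\sigma$ set $A \subseteq G$, then $G$ is {\em $\sigma$-compressible into $H$}.  When $H = G$ we omit the words ``into $H$''.
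\end{definition}

Our main theorem says that the size of compact sets is the only obstruction to universality.

\begin{theorem}\label{T1}
Let $G$ be any Polish group.
\begin{enumerate}
\item $G^\omega$ has a universal compactly generated subgroup if and only if $G$ is compressible.
\item $G^\omega$ has a universal $K_\sigma$ subgroup if and only if $G$ is $\sigma$-compressible.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{S3}.  For a large class of groups the quantifier over all compact sets can be removed.  By analogy with operators, call a homomorphism {\em compact} if it maps some neighborhood of the identity into a compact set.  A group has {\em no small compact subgroups} if some neighborhood of the identity contains no nontrivial compact subgroup.

\begin{theorem}\label{T2}
For a Polish group $G$, each of the following implies the next.
\begin{enumerate}
\item[(a)] The compact endomorphisms of $G$ separate points.
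\item[(b)] $G^\omega$ has a universal $K_\sigma$ subgroup.
\item[(c)] $G^\omega$ has a universal compactly generated subgroup.
\end{enumerate}
If $G$ has a dense compactly generated subgroup (for instance, if $G$ is connected) and has no small compact subgroups, then all three are equivalent.
\end{theorem}

The projections of a product of locally compact groups onto its factors are compact, so Beros's theorem is a special case of Theorem~\ref{T2}.  The extension is proper: in Section~\ref{S6} we find a connected group satisfying (a) which has no injective homomorphism into any product of locally compact groups.  We also show there that Beros's theorem fails for inverse limits of discrete groups.  Theorem~\ref{T2} is proved in Section~\ref{S4}.

The next result, proved in Section~\ref{S5}, is a converse to Beros's theorem.  A subset $U$ of a Polish group is {\em Roelcke precompact} if for every neighborhood $V$ of the identity there is a finite set $F$ with $U \subseteq VFV$.  The group is {\em locally Roelcke precompact} if some neighborhood of the identity is Roelcke precompact \cite{Zielinski}.  All locally compact groups are of this kind, as are many of the classical large Polish groups.

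\begin{theorem}\label{T3}
For a locally Roelcke precompact Polish group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is locally compact.
\item $G^\omega$ has a universal $K_\sigma$ subgroup.
\item $G^\omega$ has a universal compactly generated subgroup.
\item Some $K_\sigma$ subgroup of some Polish group is universal for the compactly generated subgroups of $G$.
\end{enumerate}
\end{theorem}

This contains the negative results for $S_\infty$ and $H_+([0,1])$, and strengthens them by allowing any Polish group as the target of the reductions.  It also applies to the unitary group of $\ell^2$, the isometry group of the Urysohn space and the automorphism group of every countably infinite $\omega$-categorical structure.

One might hope that (a), (b) and (c) of Theorem~\ref{T2} are always equivalent.  In Section~\ref{S7} we show that they are not.

\begin{theorem}\label{T4}
In the notation of Theorem~\ref{T2}, there exist
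\begin{enumerate}
\item a Polish group with no small compact subgroups satisfying {\rm (b)} but not {\rm (a)},
\item a Polish group with a dense compactly generated subgroup satisfying {\rm (b)} but not {\rm (a)}, and
\item an Abelian Polish group satisfying {\rm (c)} but not {\rm (b)}.
\end{enumerate}
\end{theorem}

Thus neither hypothesis of Theorem~\ref{T2} can be dropped, and the two criteria in Theorem~\ref{T1} are different.

By the transfer principle recalled above, Theorem~\ref{T1} also decides whether $G$ itself has universal subgroups, provided there is an injective homomorphism $G^\omega \to G$.  For other groups $G$ we obtain only necessary conditions (Corollaries~\ref{radical} and \ref{contains}).

\section{Preliminaries and notation}\label{S2}

We follow Kechris \cite{Kechris} for descriptive set theory.  The identity element of a multiplicative group is $\one$, and ``neighborhood'' always means neighborhood of the identity.  We write $\langle A \rangle$ for the subgroup generated by $A$ and $\cl(A)$ for the closure of $A$.  A set $A$ is {\em symmetric} if $\one \in A = A^{-1}$.  The maps $\pi_j : G^\omega \to G$ and $\iota_j : G \to G^\omega$ are the projection onto, and the inclusion of, the $j$th factor.

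Two elementary facts will be used repeatedly.  First, by the Lindel\"of property, every family of homomorphisms on a Polish group has a countable subfamily with the same common kernel.  Second, if $(U_n)$ is a decreasing neighborhood base and $F_n \subseteq U_n$ is finite, then $\{\one\} \cup \bigcup_n F_n$ is compact.

\begin{lemma}\label{dense}
A Polish group $G$ has a dense compactly generated subgroup in each of the following cases.
\begin{enumerate}
\item There is a compact set $K$ such that $\langle K \cup U \rangle = G$ for all neighborhoods $U$.
\item $G$ is connected.
\item $G$ is generated by a symmetric Roelcke precompact neighborhood.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(U_n)$ be a decreasing base of symmetric neighborhoods and let $\{d_n : n \in \omega\}$ be dense.  In case (1), choose finite $F_n \subseteq U_n$ with $d_n \in \langle K \cup F_n \rangle$.  Then $K \cup \{\one\} \cup \bigcup_n F_n$ is compact and generates a dense subgroup.  Case (2) is case (1) with $K = \{\one\}$.

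In case (3), take $U_0$ to be the given neighborhood and choose finite sets $E_n$ with $U_n \subseteq U_{n+1} E_n U_{n+1}$.  After discarding unneeded points, $E_n \subseteq U_n^3$.  Hence $K = \{\one\} \cup \bigcup_n E_n$ is compact.  By induction $\langle K \cup U_n \rangle = G$ for all $n$, and (1) applies.
\end{proof}

A {\em scale} is a sequence $(S_n)$ of compact symmetric sets with $S_n S_n \subseteq S_{n+1}$.  Every $K_\sigma$ set is covered by a scale, but a compact subset of $\bigcup_n S_n$ need not lie in a single $S_n$.  The next lemma gets around this.  Similar category arguments appear, for particular subsets of $S_\infty$ and $H_+([0,1])$, in \cite{Beros,Beros2}.

\begin{lemma}\label{baire}
Every compact subset $K$ of a Polish group $G$ is contained in a compact set $K^* \subseteq G$ with the following property.  If $\varphi : G \to H$ is a homomorphism and $(S_n)$ is a scale in $H$ with $\varphi(K^*) \subseteq \bigcup_n S_n$, then $\varphi(K) \subseteq S_n$ for some $n$.
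\end{lemma}

\begin{proof}
Assume $K \neq \emptyset$ and fix a complete compatible metric $d$ on $G$.  Recursively choose closed neighborhoods $U_i$ and put $K_i = K^{-1}K \cap U_i$, in such a way that $d(x,xy) \leq 2^{-i}$ for all $x \in K_0 \cdots K_{i-1}$ and $y \in U_i$.  This is possible because $K_0 \cdots K_{i-1}$ is compact.  The products $x_0 x_1 \cdots x_i$ then converge uniformly on $P = \prod_i K_i$ to a continuous map $p : P \to G$.  Let $K^* = K \cup p(P)$.

Suppose that $\varphi(K^*) \subseteq \bigcup_n S_n$.  By the Baire category theorem, one of the closed sets $(\varphi \circ p)^{-1}(S_n)$ contains all points of $P$ extending some finite sequence $(x_0, \ldots , x_{i-1})$.  With $a = x_0 \cdots x_{i-1}$, this gives $\varphi(aK_i) \subseteq S_n$.  As $\one \in K_i$, we get $\varphi(K_i) \subseteq S_{n+1}$.  Now choose a finite $F \subseteq K$ with $K \subseteq FU_i$.  Then $K \subseteq FK_i$, and $\varphi(F)$ is a finite subset of $\bigcup_m S_m$.  Hence $\varphi(K)$ lies in a single $S_m$.
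\end{proof}

\section{Compressibility and universal subgroups}\label{S3}

It costs nothing to let the domain and the target differ.  Theorem~\ref{T1} is the case $H = G$ of the following.

\begin{theorem}\label{two}
Let $G$ and $H$ be Polish groups.
\begin{enumerate}
\item $G$ is compressible into $H$ if and only if some compactly generated subgroup of $H^\omega$ is universal for the compactly generated subgroups of $G^\omega$.
\item $G$ is $\sigma$-compressible into $H$ if and only if some $K_\sigma$ subgroup of $H^\omega$ is universal for the $K_\sigma$ subgroups of $G^\omega$.
\end{enumerate}
In both cases the reductions can be taken injective.
\end{theorem}

\subsection{Necessity}

\begin{lemma}\label{necessity}
If a $K_\sigma$ subgroup $L \subseteq H^\omega$ is universal for the compactly generated (resp., $K_\sigma$) subgroups of $G^\omega$, then $G$ is compressible (resp., $\sigma$-compressible) into $H$.
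\end{lemma}

\begin{proof}
Let $S = \bigcup_j \pi_j(L)$.  Given a compact (resp., $K_\sigma$) set $A \subseteq G$, the set $\{\one\} \cup \bigcup_i \iota_i(A)$ is compact (resp., $K_\sigma$) in $G^\omega$.  Let $B$ be the subgroup it generates, and let $\Phi : G^\omega \to H^\omega$ be a homomorphism with $\Phi^{-1}(L) = B$.  Each of the maps $\pi_j \circ \Phi \circ \iota_i$ sends $A$ into $S$.

These maps separate points.  Indeed, let $g \neq \one$.  Elements of $B$ have finite support, so the constant sequence $\bar g$ is not in $B$ and thus $\Phi(\bar g) \neq \one$.  Since $\bar g = \lim_i \iota_0(g) \cdots \iota_i(g)$, there is an $i$ with $\Phi(\iota_i(g)) \neq \one$.
\end{proof}

\subsection{Sufficiency}

We first move an arbitrary subgroup into a fixed $K_\sigma$ set, and then code the subgroups which lie in that set.  The second step adapts Beros's method of reserving one coordinate for each finite approximation to a compact set.

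\begin{lemma}\label{spread}
Suppose that $G$ is compressible into $H$.  There are compact symmetric sets $T_0 \subseteq T_1 \subseteq \ldots \subseteq H^\omega$ such that every compact $K \subseteq G^\omega$ is mapped into $T_0$ by an injective homomorphism $G^\omega \to H^\omega$.  If $G$ is $\sigma$-compressible into $H$, we can also arrange that every $K_\sigma$ set $B \subseteq G^\omega$ is mapped into $\bigcup_m T_m$ by an injective homomorphism.
\end{lemma}

\begin{proof}
Let $S$ be as in Definition~\ref{D1}, cover it by a scale $(S_n)$, and put
\[
T_m = \prod_n S_{\max(m,n)}.
\]
Given $K$, consider all maps $\varphi \circ \pi_j$, where $\varphi : G \to H$ is a homomorphism sending $\pi_j(K)^*$ into $S$.  They separate the points of $G^\omega$, and by Lemma~\ref{baire} each of them sends $K$ into a single $S_n$.  Choose a sequence $\chi_0, \chi_1, \ldots$ of these maps which separates points, and $n_0 < n_1 < \ldots$ with $\chi_i(K) \subseteq S_{n_i}$.  Define
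\begin{equation}\label{E1}
\Phi(x)(n) = \begin{cases} \chi_i(x) & \mbox{if } n = n_i, \\ \one & \mbox{if } n \notin \{n_0, n_1, \ldots\}. \end{cases}
\end{equation}
Then $\Phi$ is an injective homomorphism and $\Phi(K) \subseteq T_0$.

In the $\sigma$-compressible case, write $B$ as an increasing union of compact sets $B_k$.  Use the maps $\varphi \circ \pi_j$ for which $\varphi$ sends $\bigcup_k \pi_j(B_k)^*$ into $S$.  As before, we obtain a sequence $(\chi_i)$ which separates points, such that each $\chi_i(B_k)$ lies in a single $S_n$.  Choose $n_0 < n_1 < \ldots$ with $\chi_i(B_i) \subseteq S_{n_i}$ and define $\Phi$ by \eqref{E1}.  If $x \in B$, then all coordinates of $\Phi(x)$ lie in $\bigcup_n S_n$, and $\Phi(x)(n) \in S_n$ for all but finitely many $n$.  So $\Phi(x) \in T_m$ for some $m$.
\end{proof}

\begin{lemma}\label{code}
Let $\Gamma$ be a Polish group, let $I \subseteq \omega$, and let $T_n \subseteq \Gamma$ be compact and symmetric for $n \in I$.  There are compact sets $L_n \subseteq \Gamma^\omega$ such that, for all compact symmetric sets $B_n \subseteq T_n$, there is an injective homomorphism $\psi : \Gamma \to \Gamma^\omega$ with
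\[
\psi^{-1} \Big( \Big\langle \bigcup_{n \in I} L_n \Big\rangle \Big) = \Big\langle \bigcup_{n \in I} B_n \Big\rangle.
\]
\end{lemma}

\begin{proof}
Fix a countable base for $\Gamma$ which is closed under taking inverses.  Let $\mathcal F$ be the family of all symmetric sets whose complement is a finite union of basic sets.  Then $\mathcal F$ is countable, contains $\Gamma$ and is closed under finite intersections.  Every closed symmetric set is the intersection of the members of $\mathcal F$ containing it.

Let $J$ be the set of functions $s : I \to \mathcal F$ such that $s(n) = \Gamma$ for all but finitely many $n$.  As $J$ is countable, we may work in $\Gamma^J$, which embeds in $\Gamma^\omega$.  Define compact symmetric sets
\[
L_n = \prod_{s \in J} (s(n) \cap T_n).
\]
Given $(B_n)$, call $s \in J$ {\em good} if $B_n \subseteq s(n)$ for all $n$.  Let $\psi(x)(s) = x$ if $s$ is good, and $\psi(x)(s) = \one$ otherwise.  The function with constant value $\Gamma$ is good, so $\psi$ is injective.  Also $\psi(B_n) \subseteq L_n$, which gives one inclusion.

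For the other, suppose that $\psi(x) \in L_{n_1} \cdots L_{n_m}$.  For each good $s$, the compact set
\[
E_s = \Big\{ (x_1, \ldots , x_m) \in \prod_{k \leq m} (s(n_k) \cap T_{n_k}) : x_1 \cdots x_m = x \Big\}
\]
is nonempty.  Good functions are closed under pointwise intersection, so the $E_s$ have a common point $(x_1, \ldots , x_m)$.  Each $x_k$ belongs to every member of $\mathcal F$ containing $B_{n_k}$, and hence to $B_{n_k}$.  Thus $x \in B_{n_1} \cdots B_{n_m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Lemma~\ref{necessity} gives the ``if'' directions.  For the converses, let $\Gamma = H^\omega$, note that $\Gamma^\omega \cong H^\omega$, and take $(T_m)$ from Lemma~\ref{spread}.

(1) Apply Lemma~\ref{code} with $I = \{0\}$.  Let $K \subseteq G^\omega$ be compact and, without loss of generality, symmetric.  Choose an injective $\Phi$ with $\Phi(K) \subseteq T_0$, and then $\psi$ for the set $\Phi(K)$.  We have $(\psi \circ \Phi)^{-1}(\langle L_0 \rangle) = \langle K \rangle$.

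(2) Apply Lemma~\ref{code} with $I = \omega$, and let $L$ be the $K_\sigma$ subgroup $\langle \bigcup_n L_n \rangle$.  Write a given $K_\sigma$ subgroup $B \subseteq G^\omega$ as an increasing union of compact symmetric sets $B_n$.  Choose an injective $\Phi$ with $\Phi(B) \subseteq \bigcup_n T_n$, and then $\psi$ for the sets $\Phi(B_n) \cap T_n$.  The union of these sets is $\Phi(B)$, so $(\psi \circ \Phi)^{-1}(L) = B$.
\end{proof}

\section{Compact homomorphisms}\label{S4}

For Polish groups $G$ and $H$, let $R_H(G)$ be the intersection of the kernels of all compact homomorphisms $G \to H$.  Let $R(G)$ be the intersection of the $R_H(G)$ over all Polish $H$.  These are closed normal subgroups of $G$.

\begin{lemma}\label{easy}
If $R_H(G)$ is trivial, then $G$ is $\sigma$-compressible into $H$.
\end{lemma}

\begin{proof}
Countably many compact homomorphisms $G \to H$ separate points.  The range of each lies in a $K_\sigma$ set, since countably many translates of any neighborhood cover $G$.  Let $S$ be the union of these $K_\sigma$ sets.
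\end{proof}

For the converse, we take a limit of homomorphisms which compress larger and larger finite sets.  The limit may be discontinuous.  We control it by means of its discontinuity group, a tool used by Shtern \cite{Shtern} in the study of automatic continuity.

\begin{proposition}\label{limit}
Let $G$ be a Polish group with a dense compactly generated subgroup, and let $S$ be a $K_\sigma$ subset of a Polish group $H$.  There is a compact set $K \subseteq G$ such that every homomorphism $\varphi : G \to H$ with $\varphi(K) \subseteq S$ is trivial on $R(G)$.  If $H$ has no small compact subgroups, the same holds with $R_H(G)$ in place of $R(G)$.
\end{proposition}

\begin{proof}
Let $R = R_H(G)$ if $H$ has no small compact subgroups, and $R = R(G)$ otherwise.  As $R(G) \subseteq R_H(G)$, it suffices to treat $R$.  Fix a countable dense set $D \subseteq R$, a compact $K_0$ with $\langle K_0 \rangle$ dense in $G$, and a scale $(S_n)$ covering $S$.  Let $(U_i)$ be a decreasing base of symmetric neighborhoods in $G$.  Let $(V_j)$ be a base of open neighborhoods in $H$ with $\cl(V_{j+1}) \subseteq V_j$.  If $H$ has no small compact subgroups, arrange that $V_0$ contains no nontrivial compact subgroup.

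For $t = (g,n,i,j) \in D \times \omega^3$, let $\mathcal H_t$ be the set of homomorphisms $\varphi : G \to H$ such that
\[
\varphi(K_0) \subseteq S_n, \qquad \varphi(U_i) \subseteq \cl(V_{j+1}), \qquad \varphi(g) \notin V_j.
\]

\begin{claim}
For each $t = (g,n,i,j)$ and each neighborhood $W$ in $G$, there is a finite set $F \subseteq W$ such that no $\varphi \in \mathcal H_t$ maps $F$ into $S_n$.
\end{claim}

\proofclaim  Suppose instead that for each finite $F \subseteq W$ there is $\varphi_F \in \mathcal H_t$ with $\varphi_F(F) \subseteq S_n$.  Take an ultrafilter on the set of finite subsets of $W$ which contains $\{F : x \in F\}$ for each $x \in W$.  The subgroup $\langle K_0 \cup W \rangle$ is open and dense, and so equals $G$.  Hence for each $x \in G$ there is an $m$ such that $\varphi_F(x)$ lies in the compact set $S_n^m$ for almost all $F$.  We may therefore define $\psi(x)$ to be the limit of $\varphi_F(x)$ along the ultrafilter.  This gives an abstract homomorphism $\psi : G \to H$ with
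\[
\psi(W) \subseteq S_n, \qquad \psi(U_i) \subseteq \cl(V_{j+1}), \qquad \psi(g) \notin V_j.
\]

The sets $N_k = \cl(\psi(U_k))$ decrease, and they are compact for large $k$.  Let $N$ be their intersection.  For each $k$ and $x \in G$ there is an $l$ with $U_lU_l \subseteq U_k$ and $xU_lx^{-1} \subseteq U_k$.  Thus $N$ is a compact subgroup normalized by $\psi(G)$, and hence by $M = \cl(\psi(G))$.  Moreover $N \subseteq N_i \subseteq V_j$, so $\psi(g) \notin N$.

By compactness, every open set containing $N$ contains some $N_k$.  It follows that the induced map from $G$ to the Polish group $M/N$ is continuous.  It is compact, since $\psi(W) \subseteq S_n$, and it does not kill $g$.  If $H$ has no small compact subgroups, then $N$ is trivial and this map goes into $H$.  In either case we have contradicted $g \in R$.  This proves the claim.

\medskip

Enumerate $D \times \omega^3$ as $t_0, t_1, \ldots$, and let $F_k \subseteq U_k$ be given by the claim for $t_k$ and $W = U_k$.  The set $K_1 = K_0 \cup \{\one\} \cup \bigcup_k F_k$ is compact.  Let $K = K_1^*$.

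Suppose that $\varphi(K) \subseteq S$.  By Lemma~\ref{baire}, $\varphi(K_1) \subseteq S_n$ for some $n$.  If $\varphi$ is not trivial on $R$, there are $g \in D$ and $j$ with $\varphi(g) \notin V_j$.  By continuity, $\varphi(U_i) \subseteq V_{j+1}$ for some $i$.  Taking $k$ with $t_k = (g,n,i,j)$, we have $\varphi \in \mathcal H_{t_k}$ and $\varphi(F_k) \subseteq S_n$.  This contradicts the choice of $F_k$.
\end{proof}

We can now prove Theorem~\ref{T2}, which we recall.

\begin{refB}
For a Polish group $G$, each of the following implies the next.
\begin{enumerate}
\item[(a)] The compact endomorphisms of $G$ separate points.
\item[(b)] $G^\omega$ has a universal $K_\sigma$ subgroup.
\item[(c)] $G^\omega$ has a universal compactly generated subgroup.
\end{enumerate}
If $G$ has a dense compactly generated subgroup and has no small compact subgroups, then all three are equivalent.
\end{refB}

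\begin{proof}
Lemma~\ref{easy} and Theorem~\ref{T1} show that (a) implies (b).  A $\sigma$-compressible group is compressible, so (b) implies (c) by Theorem~\ref{T1}.

Assume (c) and the two additional hypotheses.  By Theorem~\ref{T1}, some $K_\sigma$ set $S$ witnesses that $G$ is compressible.  Take $K$ from Proposition~\ref{limit}.  The endomorphisms mapping $K$ into $S$ separate points, and all of them are trivial on $R_G(G)$.  Hence $R_G(G)$ is trivial, which is (a).
\end{proof}

\begin{remark*}
If $G$ has a dense compactly generated subgroup, then every $K_\sigma$ subgroup of $G^\omega$ reduces to a compactly generated one \cite[Section 4]{Beros2}.  So (c) implies (b) for such groups, whether or not they have small compact subgroups.
\end{remark*}

If the target group is allowed to vary, compact subgroups play no role.

\begin{corollary}
Let $G$ be a Polish group with a dense compactly generated subgroup.  Some $K_\sigma$ subgroup of some Polish group is universal for the $K_\sigma$ (equivalently, the compactly generated) subgroups of $G^\omega$ if and only if $R(G)$ is trivial.
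\end{corollary}

\begin{proof}
If $R(G)$ is trivial, then countably many compact homomorphisms $G \to H_i$ separate points.  So $R_H(G)$ is trivial for $H = \prod_i H_i$, and Lemma~\ref{easy} and Theorem~\ref{two} apply.  Conversely, suppose that a $K_\sigma$ subgroup of $H$ is universal for the compactly generated subgroups of $G^\omega$.  Since $H$ embeds in $H^\omega$, Lemma~\ref{necessity} shows that $G$ is compressible into $H$.  By Proposition~\ref{limit}, $R(G)$ is trivial.
\end{proof}

There is also an obstruction for $G$ itself.

\begin{corollary}\label{radical}
Let $G$ be a Polish group with a dense compactly generated subgroup.  If a $K_\sigma$ subgroup $L$ of a Polish group $H$ is universal for the compactly generated subgroups of $G$, then $R(G)$ is locally compact.  If $H$ has no small compact subgroups, then $R_H(G)$ is locally compact as well.
\end{corollary}

\begin{proof}
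Apply Proposition~\ref{limit} with $S = L$, and choose $\varphi$ with $\varphi^{-1}(L) = \langle K \rangle$.  The closed subgroup in question lies in $\ker(\varphi) \subseteq \langle K \rangle$.  It is therefore a $K_\sigma$ Polish group, and is locally compact by the Baire category theorem.
\end{proof}

\section{Locally Roelcke precompact groups}\label{S5}

Ben Yaacov \cite[Theorem 5.5]{BenYaacov} proved that a Roelcke precompact Polish group maps onto its Bohr compactification.  We need a local version of this, for which we give a direct proof.  We use the standard facts that a separable metrizable group is dense in a Polish group, and that Polish groups are complete in the two-sided uniformity.

\begin{lemma}\label{roelcke}
Let $U$ be a Roelcke precompact neighborhood in a Polish group $G$, and let $\psi$ be a homomorphism from $G$ to a Polish group $H$ such that $\cl(\psi(U))$ is compact.  Then $G/\ker(\psi)$ is locally compact.
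\end{lemma}

\begin{proof}
The image of $U$ in $G/\ker(\psi)$ is a Roelcke precompact neighborhood, so we may assume that $\psi$ is injective.  For each neighborhood $V$ in $G$, let
\[
\hat V = \psi^{-1}(\cl(\psi(V))).
\]

\begin{claim}
For each $V$, there is an open neighborhood $P$ in $H$ with $U \cap \psi^{-1}(P) \subseteq \hat V$.
\end{claim}

\proofclaim  If not, there are $g_k \in U \setminus \hat V$ with $\psi(g_k) \to \one$.  Take a symmetric neighborhood $W$ with $W^2 \subseteq U$ and $W^4 \subseteq V$.  After passing to a subsequence, all $g_k$ lie in one set $WfW$.  Thus $g_0 = a_kg_kb_k$ with $a_k, b_k \in W^2$.  Along a further subsequence, $\psi(a_k) \to a$ and $\psi(b_k) \to b$.  Then $\psi(g_0) = ab = \lim_k \psi(a_kb_k)$.  As $a_kb_k \in V$, we get $g_0 \in \hat V$, a contradiction.

\medskip

The operation $V \mapsto \hat V$ is monotone and commutes with inversion and conjugation, and $\hat V \hat V \subseteq \widehat{VV}$.  So the sets $\hat V$ form a neighborhood base for a first countable group topology $\tau$ on $G$, coarser than the original one.  It is Hausdorff because $\psi$ is injective and $\tau$-continuous.  Thus $(G,\tau)$ is separable and metrizable.  Let $\tilde G$ be a Polish group in which it is dense, and let $\iota : G \to \tilde G$ be the inclusion.  Fix a symmetric neighborhood $V_0$ with $V_0^2 \subseteq U$.

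We check that each neighborhood $V \subseteq V_0$ is $\tau$-dense in $\hat V$.  Let $x \in \hat V$ and choose $v_k \in V$ with $\psi(v_k) \to \psi(x)$.  Given a neighborhood $W$, the claim shows that $v_k^{-1}v_l \in \hat W$ for all large $k$ and $l$.  Letting $l \to \infty$ gives $v_k^{-1}x \in \hat W$ for all large $k$.  Hence $v_k \to x$ in $\tau$.

It follows that $\cl(\iota(V))$ is a neighborhood in $\tilde G$ for every $V$.  So the pre-image under $\iota$ of a closed nowhere dense set is nowhere dense, and $\iota(G)$ is not meager.  Being a dense analytic subgroup, $\iota(G)$ equals $\tilde G$ by Pettis's theorem \cite[9.9]{Kechris}.  A continuous bijective homomorphism between Polish groups is a homeomorphism.  Therefore $\tau$ is the original topology of $G$.

Finally, let $V$ be any neighborhood and take $P$ from the claim.  The compact set $\cl(\psi(V_0))$ is covered by $\psi(F)P$ for some finite $F \subseteq V_0$.  Since $F^{-1}V_0 \subseteq U$, we obtain $V_0 \subseteq F\hat V$.  Thus the symmetric neighborhood $V_0$ is totally bounded in the left and right uniformities, and so has compact closure.
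\end{proof}

\begin{refC}
For a locally Roelcke precompact Polish group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is locally compact.
\item $G^\omega$ has a universal $K_\sigma$ subgroup.
\item $G^\omega$ has a universal compactly generated subgroup.
\item Some $K_\sigma$ subgroup of some Polish group is universal for the compactly generated subgroups of $G$.
\end{enumerate}
\end{refC}

\begin{proof}
That (1) implies (2) is Beros's theorem, and (2) implies (3) by Theorem~\ref{T2}.  Since $G$ embeds in $G^\omega$, (3) implies (4).

Assume (4).  Let $U$ be a symmetric Roelcke precompact neighborhood and let $O$ be the open subgroup $\langle U \rangle$.  Then $U$ is Roelcke precompact in $O$, and $O$ has a dense compactly generated subgroup by Lemma~\ref{dense}.  Restricting reductions shows that (4) holds for $O$.  By Corollary~\ref{radical}, $R(O)$ is locally compact.

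Choose compact homomorphisms $\psi_i : O \to H_i$, for $i \in \omega$, with common kernel $R(O)$.  For each $i$ there are a neighborhood $V$ and a finite set $F$ such that $\psi_i(V)$ is relatively compact and $U \subseteq VFV$.  Hence $\psi_i(U)$ is relatively compact.  Lemma~\ref{roelcke}, applied to the product map $O \to \prod_i H_i$, shows that $O/R(O)$ is locally compact.  An extension of a locally compact group by a locally compact group is locally compact \cite[5.25]{HewittRoss}.  So $O$, and therefore $G$, is locally compact.
\end{proof}

Condition (4) pulls back along injective homomorphisms, which gives the following.

\begin{corollary}\label{contains}
Let $G_0$ be a locally Roelcke precompact Polish group which is not locally compact.  If there is an injective homomorphism from $G_0$ to a Polish group $G$, then neither $G$ nor $G^\omega$ has a universal $K_\sigma$ subgroup or a universal compactly generated subgroup.
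\end{corollary}

For $G_0$ one may take any of the groups named after Theorem~\ref{T3} in Section~\ref{summary}.  Their local Roelcke precompactness is discussed in \cite{Zielinski,BenYaacov}.

\section{Examples}\label{S6}

\subsection{Vector spaces}

\begin{example}
Let $X$ be a separable, completely metrizable real topological vector space.  It is connected, it has no nontrivial compact subgroups, and its endomorphisms are linear.  By Theorem~\ref{T2}, $X^\omega$ has a universal subgroup of either kind if and only if the compact linear operators on $X$ separate points.  Operators of rank one suffice whenever $X$ has a separating dual.

On the other hand, $L_p[0,1]$ has no nonzero compact endomorphisms when $0 \leq p < 1$ \cite{Pallaschke}.  For $p = 0$ this is immediate: each neighborhood contains finitely many linear subspaces which span the whole space, and an operator which maps a subspace into a compact set vanishes on it.  So the countable powers of these connected Abelian groups have no universal subgroups of either kind.  By Corollary~\ref{radical}, neither do the groups themselves.
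\end{example}

\subsection{Beyond locally compact groups}

\begin{example}
For $n \geq 1$, let $X_n$ be the Hilbert space of all $z \in \CC^\omega$ such that $\sum_k (k+1)^{1/n}|z(k)|^2 < \infty$.  Let $G_n$ be the Heisenberg group $X_n \times \RR$, with
\[
(z,s)(z',s') = \Big( z + z', \ s + s' + \operatorname{Im} \sum_k \overline{z(k)} z'(k) \Big).
\]
The inclusion $X_n \to X_{n+1}$ is a compact operator, so the inclusion $G_n \to G_{n+1}$ is an injective compact homomorphism.  Let $G = \prod_n G_n$.  The compact endomorphisms $G \to G_n \to G_{n+1} \to G$ separate points.  Hence $G^\omega$ has universal subgroups of both kinds.

However, every homomorphism from $G_1$ to a locally compact group kills the center $\{0\} \times \RR$.  The closure of its image is connected, and homomorphisms into Lie groups separate the points of a connected locally compact group \cite[4.6]{MZ}.  So it is enough to consider a homomorphism into a Lie group $H$.  Restrict it to the Heisenberg subgroup $\CC^m \times \RR$, where $m > \dim H$.  The kernel of the differential is a nonzero ideal of the Heisenberg Lie algebra, and every such ideal contains the center.

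Thus $G^\omega$ has no injective homomorphism into a product of locally compact groups, and lies outside the scope of Beros's theorem and its transfer principle.
\end{example}

\subsection{A negative example}

Beros's theorem applies to every countable power of a product of countable discrete groups.  It does not extend to inverse limits, even of finitely generated nilpotent groups.

\begin{example}
Let $G$ be the Nottingham group over $\ZZ$.  This is the group of formal power series $t + a_2t^2 + a_3t^3 + \ldots$ with integer coefficients, under composition, with the product topology.  Let $G_k$ be the open normal subgroup of series congruent to $t$ modulo $t^{k+1}$.  The quotient $G_k/G_{k+1}$ is infinite cyclic, generated by $t + t^{k+1}$, and central in $G/G_{k+1}$.  Hence $G$ is the inverse limit of the finitely generated torsion-free nilpotent groups $G/G_k$, and has no nontrivial compact subgroups.  The series $t + t^{k+1}$ converge to the identity and generate a dense subgroup.  So all three conditions of Theorem~\ref{T2} are equivalent for $G$.

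Say that the elements of $G_k \setminus G_{k+1}$ have depth $k$.  If $f = t + at^{i+1} + \ldots$ and $g = t + bt^{j+1} + \ldots$, then
\[
f \circ g - g \circ f = (i-j)\,ab\,t^{i+j+1} + \ldots,
\]
so elements of different depths do not commute.  A nontrivial nilpotent subgroup of $G$ has nontrivial center, and so all its nontrivial elements have the same depth $k$.  Their commutators lie in $G_{k+1}$ and must be trivial.  Thus nilpotent subgroups of $G$ are Abelian.

A compact endomorphism maps some $G_k$ into a compact subgroup, and hence kills it.  Its image is then nilpotent, so it kills all commutators.  As $G$ is not Abelian, $G^\omega$ has no universal subgroup of either kind.
\end{example}

\section{Three counterexamples}\label{S7}

We prove the three parts of Theorem~\ref{T4} in turn.  By Theorem~\ref{T1}, conditions (b) and (c) amount to $\sigma$-compressibility and compressibility.  Recall that for each $K_\sigma$ subset of $\RR^\omega$ or $\ZZ^\omega$, there is a strictly increasing $f \in \omega^\omega$ such that every $x$ in the set satisfies $|x(n)| \leq f(n)$ for all but finitely many $n$.

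\subsection{A group with no small compact subgroups}

Let $\Lambda$ be the discrete group of finitely supported permutations of $\omega$, and let $G = \ZZ^\omega \rtimes \Lambda$, where $\Lambda$ permutes the coordinates.  The open subgroup $\ZZ^\omega$ has no nontrivial compact subgroups.

To see that $G$ is $\sigma$-compressible, consider the $K_\sigma$ set
\[
S = \{ (x,\lambda) \in G : |x(n)| \leq n \mbox{ for all but finitely many } n \}.
\]
Given a $K_\sigma$ set $A \subseteq G$, choose $f$ as above for the projection of $A$ to $\ZZ^\omega$.  Define $\varphi(x,\lambda) = (x',\lambda')$, where $x'(f(n)) = x(n)$ and $\lambda'(f(n)) = f(\lambda(n))$, while $x'$ is zero and $\lambda'$ is the identity off the range of $f$.  Then $\varphi$ is an injective endomorphism and $\varphi(A) \subseteq S$.

Now let $\varphi$ be a compact endomorphism.  For large $n$, it maps the subgroup $\{x \in \ZZ^\omega : x(0) = \ldots = x(n) = 0\}$ into a compact subgroup of $\ZZ^\omega$, and so kills it.  The normal closure of this subgroup in $G$ is $\ZZ^\omega$.  Thus all compact endomorphisms kill $\ZZ^\omega$.  This proves Theorem~\ref{T4}(1).

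\subsection{A group with a dense compactly generated subgroup}

Let $t_1, t_2, \ldots$ be algebraically independent real numbers and let $t_0 = 1$.  Put $P_n = \QQ[t_1, \ldots , t_n] \subseteq \RR$.  For $p \in P_n$, let $p|_i \in P_i$ be the result of substituting $0$ for all $t_j$ with $j > i$.  Define
\[
w_n(p) = t_n \cdot (p|_0, p|_1, \ldots , p|_n, 0, 0, \ldots).
\]
Let $W$ be the countable additive group generated by all $w_n(p)$, for $n \in \omega$ and $p \in P_n$.  Each $w_n$ is additive, and the $n$th entry of $w_n(p)$ is nonzero when $p \neq 0$.  Therefore,
\begin{equation}\label{E2}
\mbox{if $w \in W$ is supported on $\{0, \ldots , N\}$, then all entries of $w$ lie in $P_N$.}
\end{equation}
For $w \in W$ and $v \in \RR^\omega$, write $\langle w,v \rangle = \sum_n w(n)v(n)$.  Let $C$ be the compact group ${\rm Hom}(W, \RR/\ZZ)$, and define $\theta : \RR^\omega \to C$ by $\theta(v)(w) = \langle w,v \rangle \bmod 1$.  No nonzero $w$ annihilates the range of $\theta$, so this range is dense by Pontryagin duality.  In particular, $C$ is connected.  Let
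\[
G = (\RR^\omega \times C) \rtimes \langle \sigma \rangle, \qquad \sigma (v,c) \sigma^{-1} = (v, c + \theta(v)),
\]
where $\langle \sigma \rangle$ is infinite cyclic and discrete.  The identity component $\RR^\omega \times C$ is open, so Lemma~\ref{dense}(1) applies to $G$ with $K = \{\sigma\}$.

\begin{claim1}
$G$ is $\sigma$-compressible.
\end{claim1}

\proofclaim  Let $S$ be the $K_\sigma$ set of all $(v,c)\sigma^m$ with $v$ bounded.  Given a $K_\sigma$ set $A \subseteq G$, choose $f$ as above for its projection to $\RR^\omega$.  Fix $N \in \omega$ and put $\tau_0 = \ldots = \tau_N = 1$.  For $n > N$, let $\tau_n = \tau_{n-1} + q_nt_n$, where $q_n \in \QQ$ is chosen so that $|\tau_n| f(n) \leq 1$.  Then $\tau_n \in P_n$ and $\tau_n|_i = \tau_i$ for $i \leq n$.

Coordinatewise multiplication by $\tau = (\tau_n)$ sends $w_n(p)$ to $w_n(\tau_np)$, and so maps $W$ into $W$.  For $c \in C$, let $c^\tau(w) = c(\tau w)$.  Since $\theta(\tau v) = \theta(v)^\tau$, the formula
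\[
\varphi((v,c)\sigma^m) = (\tau v, c^\tau)\sigma^m
\]
defines an endomorphism of $G$, and $\varphi(A) \subseteq S$.  Multiplication by $\tau$ does not change the coordinates $0, \ldots , N$.  Hence any given $g \neq \one$ has $\varphi(g) \neq \one$ once $N$ is large enough.

\begin{claim2}
Every compact endomorphism $\varphi$ of $G$ kills $C$.
\end{claim2}

\proofclaim  The map $\varphi$ preserves the identity component of $G$ and its largest compact subgroup $C$.  So it induces a continuous linear map $T$ on $\RR^\omega$.  Let $m$ be such that $\varphi(\sigma) \in (\RR^\omega \times C)\sigma^m$.  As $\theta(v)$ is the commutator of $\sigma$ and $(v,0)$, we have
\begin{equation}\label{E3}
\varphi(\theta(v)) = m\,\theta(Tv).
\end{equation}
Since $\varphi$ is compact, $T$ vanishes on $\{v : v(0) = \ldots = v(N) = 0\}$ for some $N$.  By \eqref{E3} and the density of the range of $\theta$, it suffices to show that $mTe_i = 0$ for each $i \leq N$, where $e_i$ is the $i$th unit vector.  Fix $i \leq N$ and put $u = mTe_i$.

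Let $w \in W$.  By duality, there is $w' \in W$ with $\varphi(c)(w) = c(w')$ for all $c \in C$.  By \eqref{E3}, the real linear functionals $v \mapsto \langle w',v \rangle$ and $v \mapsto m\langle w,Tv \rangle$ agree modulo $1$, and so are equal.  Thus $w'$ is supported on $\{0, \ldots , N\}$ and $\langle w,u \rangle = w'(i)$.  Writing $F$ for the field $\QQ(t_1, \ldots , t_N)$, we conclude from \eqref{E2} that
\[
\langle w,u \rangle \in F \quad \mbox{for all } w \in W.
\]

Now $W$ contains $w_n(t_n) = t_n^2e_n$ and $w_n(t_n^2) = t_n^3e_n$.  For $n \leq N$ this gives $u(n) \in F$.  For $n > N$ it gives $u(n) = 0$, since $t_n \notin F$.  Finally, for each $k \leq N$,
\[
\langle w_{N+1}(t_k), u \rangle = t_{N+1} t_k \,(u(k) + \ldots + u(N)) \in F.
\]
As $t_{N+1} \notin F$, all the sums $u(k) + \ldots + u(N)$ vanish.  Hence $u = 0$.

\medskip

Since $C$ is nontrivial, the two claims prove Theorem~\ref{T4}(2).

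\subsection{Compactly generated versus $K_\sigma$}

In this subsection $\ell$ and $p$ range over the primes.  Assign to each $\ell$ a prime $p(\ell) \neq \ell$, in such a way that every prime is assigned to infinitely many $\ell$.  Let $A_\ell$ be the discrete group $\ZZ[1/\ell]$, so that $A_\ell / p(\ell)A_\ell = \ZZ/p(\ell)\ZZ$.  Let
\[
B_\ell = \{ x \in A_\ell^\omega : x(k) \in p(\ell)A_\ell \mbox{ for all but finitely many } k \}.
\]
We make $B_\ell$ a Polish group by declaring $(p(\ell)A_\ell)^\omega$, with its product topology, to be an open subgroup.  Define a homomorphism $\varepsilon_\ell : B_\ell \to \ZZ/p(\ell)\ZZ$ by
\[
\varepsilon_\ell(x) = \sum_k \big(x(k) \bmod p(\ell)\big).
\]
Let $M_\ell = \ker(\varepsilon_\ell)$ and $e_\ell = (1,0,0,\ldots) \in B_\ell$.

Let $Q$ be the discrete group of rationals with square-free denominator.  Then $Q/\ZZ \cong \bigoplus_p \ZZ/p\ZZ$.  Let $\rho_p : Q \to \ZZ/p\ZZ$ be the $p$th component of the quotient map, normalized so that $\rho_p(1/p) = 1$.  Our group is the closed subgroup
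\[
G = \Big\{ (r,x) \in Q \times \prod_\ell B_\ell : \varepsilon_\ell(x_\ell) = \rho_{p(\ell)}(r) \mbox{ for all } \ell \Big\}.
\]
Let $\pi : G \to Q$ and $\pi_\ell : G \to B_\ell$ be the projections.  The map $\pi$ is onto, and we identify its kernel with $M = \prod_\ell M_\ell$.

\begin{claim1}
$G$ is compressible.
\end{claim1}

\proofclaim  Write $p(\ell)A_\ell$ as an increasing union of finite sets $E_{\ell,k}$ containing $0$, and let $C_\ell = \prod_k E_{\ell,k}$, a compact subset of $M_\ell$.

Each compact $K \subseteq M_\ell$ is mapped into $C_\ell$ by an endomorphism $\theta$ of $B_\ell$ with $\varepsilon_\ell \circ \theta = \varepsilon_\ell$.  Indeed, there is an $n$ such that $x(k) \in p(\ell)A_\ell$ for all $x \in K$ and $k > n$.  The endomorphism
\[
x \mapsto (x(0) + \ldots + x(n), \ x(n+1), \ x(n+2), \ldots)
\]
preserves $\varepsilon_\ell$, and so maps $K$ to a compact subset of $(p(\ell)A_\ell)^\omega$.  Follow it by the endomorphism which moves the $k$th coordinate to position $f(k)$ and puts zeros elsewhere, for a sufficiently fast growing $f$.

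Now define a $K_\sigma$ subset of $G$ by
\[
S = \Big( \ZZ \times \prod_\ell C_\ell \Big) \cup \bigcup_\ell p(\ell)A_\ell \, e_\ell .
\]
The endomorphisms $(r,x) \mapsto p(\ell) x_\ell(k) e_\ell$ have range in $S$, and their common kernel consists of elements with $x = 0$.  Given a compact $K \subseteq G$, choose an integer $c \neq 0$ with $c\,\pi(K) \subseteq \ZZ$.  Then $c\,\pi_\ell(K) \subseteq M_\ell$, and we may take $\theta_\ell$ as above for this compact set.  The endomorphism
\[
(r,x) \mapsto \big(cr, (\theta_\ell(cx_\ell))_\ell\big)
\]
of $G$ maps $K$ into $S$ and kills no element with $r \neq 0$.  Together these maps separate points, which proves the claim.

\medskip

Let $g = (1,0) \in G$.  For each $p$, let $d_p = (1/p, x) \in G$, where $x_\ell = e_\ell$ if $p(\ell) = p$ and $x_\ell = 0$ otherwise.  Then $pd_p - g \in M$, and $pd_p \to g$ as $p \to \infty$.

\begin{claim2}
Let $\varphi$ be an endomorphism of $G$ with $\varphi(g) \neq 0$, and put $\varphi_\ell = \pi_\ell \circ \varphi$.  Each $\varphi_\ell$ kills $\prod_{\ell' \neq \ell} M_{\ell'}$.  Moreover, there is a prime $p$ such that, whenever $p(\ell) = p$,
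\[
\varphi_\ell(d_p) \notin M_\ell \quad \mbox{and} \quad \varphi_\ell(pe_\ell) = p\,\varphi_\ell(d_p).
\]
\end{claim2}

\proofclaim  Let $\chi : G \to A_\ell$ be a homomorphism.  As $A_\ell$ is discrete, $\chi(g) = p\chi(d_p)$ for all large $p$.  No nonzero element of $A_\ell$ is divisible by infinitely many primes, so $\chi(g) = 0$.  For $\ell' \neq \ell$, the group $M_{\ell'}$ is $\ell'$-divisible, because $p(\ell') \neq \ell'$.  Since $A_\ell$ has no nonzero $\ell'$-divisible subgroup, $\chi$ kills $M_{\ell'}$.  Applying this to the coordinates of $\varphi_\ell$ and using continuity, we see that $\varphi_\ell$ kills $g$ and $\prod_{\ell' \neq \ell} M_{\ell'}$.  When $p(\ell) = p$, the element $pd_p - g - pe_\ell$ lies in the latter group, and so $\varphi_\ell(pe_\ell) = p\,\varphi_\ell(d_p)$.

It also follows that $\varphi(g) = (c,0)$ for some $c \neq 0$.  This element lies in $G$, so $\rho_p(c) = 0$ for all $p$, that is, $c \in \ZZ$.  The group $Q$ has no nonzero $\ell$-divisible subgroup for any $\ell$, so $\pi \circ \varphi$ kills $M$.  Hence $\pi(\varphi(r,x)) = cr$.  Choose $p$ not dividing $c$.  If $p(\ell) = p$, then $\varepsilon_\ell(\varphi_\ell(d_p)) = \rho_p(c/p) \neq 0$.  This proves the claim.

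\medskip

We can now show that $G$ is not $\sigma$-compressible.  Let $S \subseteq G$ be an increasing union of compact sets $S_n$, and put $D_\ell = \pi_\ell(S_\ell)$.  The set $D_\ell \setminus M_\ell$ is compact and omits $0$.  So there is an $n$ such that each of its elements has a nonzero coordinate among the first $n$.  These coordinates take only finitely many values on $D_\ell$.  We may therefore choose an integer $N_\ell$ so large that
\begin{equation}\label{E4}
N_\ell \, p(\ell) \, y \notin D_\ell \quad \mbox{for all } y \in D_\ell \setminus M_\ell.
\end{equation}
Let $z = (N_\ell \, p(\ell) \, e_\ell)_\ell \in M$, and let $A$ be the countable set consisting of $z$ and all $d_p$.

Suppose that an endomorphism $\varphi$ satisfies $\varphi(A) \subseteq S$ and $\varphi(g) \neq 0$.  Take $p$ from Claim 2, and choose $\ell$ with $p(\ell) = p$ so large that $\varphi(z), \varphi(d_p) \in S_\ell$.  Then $y = \varphi_\ell(d_p)$ lies in $D_\ell \setminus M_\ell$, while
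\[
N_\ell \, p \, y = \varphi_\ell(N_\ell \, p \, e_\ell) = \varphi_\ell(z) \in D_\ell.
\]
This contradicts \eqref{E4}.  Hence every endomorphism mapping $A$ into $S$ kills $g$.  As $S$ was arbitrary, $G$ is not $\sigma$-compressible, and the proof of Theorem~\ref{T4} is complete.

\begin{remark*}
Because $A$ is countable, the proof of Lemma~\ref{necessity} gives a little more.  Although $G^\omega$ has a universal compactly generated subgroup, no $K_\sigma$ subgroup of $G^\omega$ is universal even for its countable subgroups.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BenYaacov}
I.~Ben Yaacov, {\em On a Roelcke-precompact Polish group that cannot act transitively on a complete metric space}, Israel J. Math. {\bf 224} (2018); arXiv:1510.00238.

\bibitem{Beros}
K.~A. Beros, {\em Universal subgroups of Polish groups}, J. Symb. Log. {\bf 79} (2014); arXiv:1209.3497.  Numbering refers to the arXiv version.

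\bibitem{Beros2}
K.~A. Beros, {\em Homomorphism reductions on Polish groups}, Arch. Math. Logic {\bf 57} (2018); arXiv:1610.05405.

\bibitem{HewittRoss}
E.~Hewitt and K.~A. Ross, {\em Abstract harmonic analysis, Vol.~I}, Springer, 1963.

\bibitem{Kechris}
A.~S. Kechris, {\em Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{MZ}
D.~Montgomery and L.~Zippin, {\em Topological transformation groups}, Interscience, 1955.

\bibitem{Pallaschke}
D.~Pallaschke, {\em The compact endomorphisms of the metric linear spaces $\mathcal L_\varphi$}, Studia Math. {\bf 47} (1973), 123--133.

\bibitem{Rosendal}
C.~Rosendal, {\em Cofinal families of Borel equivalence relations and quasiorders}, J. Symb. Log. {\bf 70} (2005), 1325--1340.

\bibitem{Shtern}
A.~I. Shtern, {\em A version of van der Waerden's theorem and a proof of Mishchenko's conjecture on homomorphisms of locally compact groups}, Izv. Math. {\bf 72} (2008), 169--205.

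\bibitem{Zielinski}
J.~Zielinski, {\em Locally Roelcke precompact Polish groups}, Groups Geom. Dyn. {\bf 15} (2021); arXiv:1806.03752.

\end{thebibliography}

\end{document}
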